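\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[The K-theory formula for Ore semigroups]{A short proof of the K-theory formula for the C*-algebra of an Ore semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuntz, Echterhoff and Li determined the K-theory of the reduced C*-algebra of a left Ore semigroup with independent constructible right ideals, assuming the Baum-Connes conjecture with coefficients for the enveloping group. We give a short proof of their theorem. The central step, which concerns finite groups, becomes a split exact sequence in ordinary K-theory.
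\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.25cm}

\section{Introduction}

Let $P$ be a left Ore semigroup with enveloping group $G=P^{-1}P$, and let $C^*_r(P)$ be the C*-algebra generated by the translation isometries on $\ell^2(P)$. Cuntz, Echterhoff and Li \cite{CEL1} found that its K-theory can be read off from the way in which $G$ moves the constructible right ideals of $P$. For the $ax+b$-semigroup over a ring of algebraic integers, their formula has one summand for each ideal class.

The purpose of this note is to simplify the proof of their theorem.

\begin{theorem*}[Cuntz, Echterhoff, Li]
Suppose that $P$ is countable, that its family $\cJ$ of constructible right ideals is independent, and that the Baum-Connes conjecture with coefficients holds for $G$. Put $\cI=\{gX : g\in G,\ \emptyset\neq X\in\cJ\}$ and $G_X=\{g\in G: gX=X\}$. Then
\[
K_*(C^*_r(P))\cong\bigoplus_{[X]\in G\backslash\cI}K_*(C^*_r(G_X)).
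\]
\end{theorem*}

We prove it in the sharper form given in \cite[\S~7]{CEL1}: the conjecture is needed for just two coefficient algebras, the isomorphism is explicit, and under stronger hypotheses it comes from a KK-equivalence (Theorem~\ref{final}).

The outer frame of the proof is that of \cite{CEL1}. One realizes $C^*_r(P)$ as a full corner in $D\rtimes_rG$, where $D$ is generated by the characteristic functions $E_X$, $X\in\cI$, and one compares $D$ with $c_0(\cI)$. By the going-down principle \cite{CEO,ELPW,MN}, it suffices to make the comparison for the finite subgroups $H$ of $G$.

This last step is where the earlier proofs do their work. In \cite[\S~6]{CEL1}, the descent of a Kasparov module is computed, finite families of the $E_X$ are orthogonalized, and the diagonal entries of the resulting triangular matrix are identified. The shortest treatments known to us are \cite[\S~3]{CEL2} and \cite[Theorem~5.18]{Ech}. They orthogonalize as well, prove that the transition matrix is unipotent, and use a calculus of $KK^H$-classes attached to integer matrices to pass from the matrix to the comparison map. Li \cite{Li2} removes the Ore condition, and inverts the corresponding map by writing it as the identity plus a nilpotent. The extensions to groupoids in \cite{Mil,LM} rest on spectral sequences. Algebraic analogues, including one for proper groupoids, are proved in \cite{CL}.

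Our proof needs no orthogonalization, no transition matrix and no computation in KK-theory. This is due to two observations. First, the comparison map does not have to be analyzed. The identity which converts it into the formula for $G$ at the end of the earlier proofs holds for every subgroup, and can be read backwards. So it is enough to prove \emph{the formula itself} for finite groups. Secondly, for a finite group one should pass to a \emph{quotient}. By independence, a maximal member $X$ of a finite family has a point which lies in no other member. Evaluation along the orbit of this point is a quotient map, and the summand belonging to $X$ in the formula splits this map in K-theory. Thus the summands come off one at a time.

Removing maximal idempotents is a classical device in the representation theory of finite semigroups, going back to Munn and Ponizovski\u{\i} (see \cite{Ste}), and Proposition~\ref{finite} is a close relative of McAlister's description of the character ring of a finite semigroup \cite{McA}. From \cite{Li1,CEL2} we take the idea of defining $D$ directly inside $\ell^\infty(G)$, and from \cite{CEL2} the description of the comparison map as a homomorphism. No result of the papers on semigroups is assumed below. Apart from standard facts on crossed products and K-theory, the only input is the going-down principle, which is quoted in \cite{CEL1,CEL2,Li2} as well.

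\section{Preliminaries}

\subsection{Ore semigroups and their ideals}

Semigroups have a unit. By Ore's theorem, a left Ore semigroup is the same thing as a submonoid $P$ of a group $G$ with $G=P^{-1}P$. All translates of subsets are formed in $G$.

The family $\cJ$ of \emph{constructible right ideals} is the smallest family of subsets of $P$ which contains $\emptyset$ and $P$ and is stable under finite intersections and under the operations $X\mapsto pX$ and $X\mapsto P\cap p^{-1}X$ for $p\in P$. A family of sets is \emph{independent} if no non-empty member is a finite union of members properly contained in it. The algebra $C^*_r(P)$ is generated by the isometries $V_p\colon\ve_x\mapsto\ve_{px}$ on $\ell^2(P)$.

\subsection{K-theory}

We write $K_*=K_0\oplus K_1$ and call a homomorphism a \emph{K-equivalence} if it induces an isomorphism on $K_*$. The inclusion of a full corner $eBe$, $e\in M(B)$, into a separable C*-algebra $B$ is a KK-equivalence, hence a K-equivalence \cite{Br,Bla}. If $\cK$ is an algebra of compact operators $\cK(\ell^2(S))$, we identify $K_*(B)$ with $K_*(\cK\otimes B)$ through $b\mapsto e\otimes b$. The choice of the rank one projection $e$ is irrelevant.

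For the statements on KK-equivalence we also use that a K-equivalence between separable C*-algebras satisfying the UCT, for instance AF-algebras, is a KK-equivalence \cite[\S~23.10]{Bla}.

\subsection{Reduced crossed products}

Let a countable group $H$ act on a C*-algebra $A$ which is faithfully represented on $\cH$. Then $A\rtimes_rH$ is the closed span of the operators $au_h$ on $\cH\otimes\ell^2(H)$, where
\[
a(\xi\otimes\ve_x)=(x^{-1}\cdot a)\xi\otimes\ve_x,\qquad u_h(\xi\otimes\ve_x)=\xi\otimes\ve_{hx}.
\]
This construction is functorial, and it respects inclusions of invariant subalgebras and of subgroups. In particular, a non-zero projection $e\in A$ fixed by a subgroup $L$ gives an embedding $C^*_r(L)\to A\rtimes_rH$, $u_h\mapsto eu_h$.

Let $S$ be a countable $H$-set and $w$ the permutation representation on $\ell^2(S)$. We let $H$ act on $\cK=\cK(\ell^2(S))$ by $\Ad w$, and diagonally on $\cK\otimes A$. For $s\in S$, let $H_s$ be its stabilizer and $\delta_s\in c_0(S)$ its characteristic function. The next lemma is well known.

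\begin{lemma}\label{standard}
\textup{(a)} If $\cX\subseteq S$ is a set of orbit representatives, then
\[
\kappa\colon\bigoplus_{s\in\cX}C^*_r(H_s)\to c_0(S)\rtimes_rH,\qquad C^*_r(H_s)\ni u_h\mapsto\delta_su_h,
\]
is an isomorphism onto a full corner.

\textup{(b)} There is an isomorphism $\theta\colon(\cK\otimes A)\rtimes_rH\to\cK\otimes(A\rtimes_rH)$ with $\theta((k\otimes a)u_h)=kw_h\otimes au_h$.
\end{lemma}

\begin{proof}
(a) The map $\kappa$ is a sum of embeddings with orthogonal ranges. Let the multiplier $e$ be the characteristic function of $\cX$. Then $e\delta_su_he$ vanishes unless both $s$ and $h^{-1}s$ lie in $\cX$, that is, unless $s\in\cX$ and $h\in H_s$. So the range of $\kappa$ is the corner defined by $e$. It is full because $\delta_{hs}=u_h\delta_su_h^*$.

(b) Conjugate by the unitary $\eta\otimes\xi\otimes\ve_x\mapsto w_x\eta\otimes\xi\otimes\ve_x$.
\end{proof}

\subsection{The going-down principle}

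Part (a) of the following theorem is \cite[Proposition~2.1~(i)]{ENO}, which rests on \cite{CEO,ELPW}. Both parts are in \cite[\S~9]{MN}. The \emph{strong} Baum-Connes conjecture with coefficients in $A$ asks that the assembly map for $A$ be a KK-equivalence \cite[Definition~9.1]{MN}. For amenable groups it holds with all coefficients \cite{HK}.

\begin{theorem}\label{GD}
Let $G$ be a countable group and $\phi\colon A\to B$ an equivariant homomorphism of separable $G$-C*-algebras.

\textup{(a)} If $\phi\rtimes H$ is a K-equivalence for all finite subgroups $H$, and $G$ satisfies the Baum-Connes conjecture with coefficients in $A$ and $B$, then $\phi\rtimes_rG$ is a K-equivalence.

\textup{(b)} If $\phi\rtimes H$ is a KK-equivalence for all finite subgroups $H$, and $G$ satisfies the strong Baum-Connes conjecture with coefficients in $A$ and $B$, then $\phi\rtimes_rG$ is a KK-equivalence.
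\end{theorem}

Both conjectures are invariant under equivariant Morita equivalence of the coefficients. So they hold for $\cK\otimes A$, with the action above, if they hold for $A$.

\section{From semigroups to crossed products}

Let $P$ be a countable left Ore semigroup, and let $\cI$ be as in the introduction. We write $E_Y$ for the characteristic function of a set $Y$, and let $D\subseteq\ell^\infty(G)$ be the C*-algebra generated by the $E_Y$, $Y\in\cI$. The group $G$ acts on it by $g\cdot E_Y=E_{gY}$.

\begin{lemma}\label{corner}
\textup{(a)} The family $\cI\cup\{\emptyset\}$ is closed under finite intersections. It is independent if $\cJ$ is.

\textup{(b)} The assignment $V_p\mapsto u_pE_P$ identifies $C^*_r(P)$ with $E_P(D\rtimes_rG)E_P$, and this corner is full.
\end{lemma}

\begin{proof}
Given $g_1,\dots,g_n\in G$, there is $q\in P$ with $qg_i\in P$ for all $i$. Indeed, if $q$ works for $i<n$, choose $r\in P$ with $rqg_n\in P$ and replace $q$ by $rq$. Hence any finitely many members of $\cI$ can be moved into $\cJ$ by a single translation. This proves (a).

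For (b), represent $D$ on $\ell^2(G)$ by multiplication, and let $\lambda$ be the left regular representation. The unitary $\ve_y\otimes\ve_x\mapsto\ve_y\otimes\ve_{xy}$ conjugates $fu_g$ to $1\otimes f\lambda_g$. We may therefore regard $D\rtimes_rG$ as the closed span of the operators $E_Y\lambda_g$ on $\ell^2(G)$. Since $E_Y\lambda_g=\lambda_q^*E_{qY}\lambda_{qg}$, the first paragraph gives
\[
D\rtimes_rG=\overline{\mathrm{span}}\,\{\lambda_q^*E_X\lambda_p : p,q\in P,\ X\in\cJ\}.
\]
As $E_X=E_XE_P$, the projection $E_P$ is full. Its corner contains $V_p=\lambda_pE_P=E_P\lambda_pE_P$ and is the closed span of the operators $V_q^*E_XV_p$. It remains to see that $E_X\in C^*_r(P)$ for $X\in\cJ$. This follows from the definition of $\cJ$ and the relations $E_XE_Y=E_{X\cap Y}$, $V_pE_XV_p^*=E_{pX}$ and $V_p^*E_XV_p=E_{P\cap p^{-1}X}$.
\end{proof}

\section{The K-theoretic result for independent families}

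The semigroup plays no role in this section. We assume only the following.
\begin{itemize}
\item[(I)] A countable group $G$ acts on a set $\Omega$, and $\cI$ is a countable $G$-invariant family of non-empty subsets of $\Omega$.
\item[(II)] The family $\cI\cup\{\emptyset\}$ is closed under finite intersections and independent.
\end{itemize}
Let $D\subseteq\ell^\infty(\Omega)$ be the closed span of the $E_X$, $X\in\cI$. Put $\cK=\cK(\ell^2(\cI))$, and let $e_X\in\cK$ be the projection onto $\mathbb C\ve_X$.

For a subgroup $H$ of $G$, choose a set $\cX$ of representatives for $H\backslash\cI$. The homomorphisms
\[
\Phi_X\colon C^*_r(H_X)\to D\rtimes_rH,\qquad u_h\mapsto E_Xu_h,
\]
combine to a homomorphism
\[
\Phi^H\colon\bigoplus_{X\in\cX}C^*_r(H_X)\to\cK\otimes(D\rtimes_rH),\qquad (a_X)\mapsto\sum_Xe_X\otimes\Phi_X(a_X),
\]
which induces $\sum_XK_*(\Phi_X)$ on K-theory.

\begin{theorem}\label{general}
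If $G$ satisfies the Baum-Connes conjecture with coefficients in $c_0(\cI)$ and $D$, then $\Phi^G$ is a K-equivalence. If it satisfies the strong conjecture with these coefficients, then $\Phi^G$ is a KK-equivalence.
\end{theorem}

We prove the assertion for finite groups and then transfer it to $G$.

\subsection{Finite subgroups}

\begin{proposition}\label{finite}
If $H$ is finite, then $\Phi^H$ is a K-equivalence.
\end{proposition}

\begin{proof}
Call $F\subseteq\cI$ \emph{admissible} if it is finite and $H$-invariant and $F\cup\{\emptyset\}$ is closed under intersections. Then $D_F=\mathrm{span}\{E_Y:Y\in F\}$ is a finite-dimensional $H$-invariant C*-algebra. Every finite subset of $\cI$ lies in an admissible set: add first its $H$-translates and then all non-empty intersections. Thus $D\rtimes H=\varinjlim_F D_F\rtimes H$, and by continuity of K-theory it suffices to show that
\[
\sum_{X\in\cX\cap F}K_*(\Phi_X)\colon\bigoplus_{X\in\cX\cap F}K_*(C^*_r(H_X))\to K_*(D_F\rtimes H)
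\]
is bijective for admissible $F$. We use induction on $|F|$, the case $F=\emptyset$ being trivial.

Let $X\in F$ be maximal under inclusion, and let $O$ be its $H$-orbit. All members of $O$ are maximal, so we may take $X\in\cX$. The intersection of two distinct members of $F$ is never maximal, so $F\setminus O$ is admissible.

The sets $X\cap Y$ with $Y\in F\setminus\{X\}$ are proper subsets of $X$. By independence, some point $x\in X$ lies in none of them. Then, for every $h\in H$, the only member of $F$ containing $hx$ is $hX$. Therefore
\[
\pi\colon D_F\to c_0(O),\qquad \pi(f)(hX)=f(hx),
\]
is a well-defined equivariant homomorphism, with $\pi(E_Y)=\delta_Y$ for $Y\in O$ and $\pi(E_Y)=0$ for $Y\in F\setminus O$. It is surjective with kernel $D_{F\setminus O}$. As $H$ is finite, we get an exact sequence
\[
0\longrightarrow D_{F\setminus O}\rtimes H\longrightarrow D_F\rtimes H\xrightarrow{\ \pi\rtimes H\ }c_0(O)\rtimes H\longrightarrow0.
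\]
The composite $(\pi\rtimes H)\circ\Phi_X$ sends $u_h$ to $\delta_Xu_h$, so it is a K-equivalence by Lemma~\ref{standard}~(a). Hence the boundary maps in the six-term sequence vanish, and $K_*(\Phi_X)$ provides a splitting. In other words, the inclusion of the ideal and $\Phi_X$ together induce an isomorphism
\[
K_*(D_{F\setminus O}\rtimes H)\oplus K_*(C^*_r(H_X))\cong K_*(D_F\rtimes H).
\]
The induction hypothesis for $F\setminus O$ completes the proof.
\end{proof}

\subsection{Passing to the whole group}

\begin{proof}[Proof of Theorem~\ref{general}]
The projections $e_Y\otimes E_Y$, $Y\in\cI$, are pairwise orthogonal, and $G$ permutes them according to its action on $\cI$. So there is an equivariant homomorphism
\[
\phi\colon c_0(\cI)\to\cK\otimes D,\qquad\delta_Y\mapsto e_Y\otimes E_Y.
\]
For every subgroup $H$ of $G$ we have, with $\kappa$ and $\theta$ from Lemma~\ref{standard},
\[
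\Phi^H=\theta\circ(\phi\rtimes_rH)\circ\kappa.
\]
Indeed, the right hand side sends $u_h\in C^*_r(H_X)$ to $e_Xw_h\otimes E_Xu_h$, and $e_Xw_h=e_X$ because $hX=X$. Consequently $\Phi^H$ is a K-equivalence if and only if $\phi\rtimes_rH$ is one, and likewise for KK-equivalences.

By Proposition~\ref{finite}, $\phi\rtimes H$ is thus a K-equivalence for all finite $H$. By Theorem~\ref{GD}~(a), so is $\phi\rtimes_rG$, and hence so is $\Phi^G$.

For finite $H$, the domain and codomain of $\Phi^H$ are AF-algebras, so $\Phi^H$ is even a KK-equivalence. The second assertion now follows in the same way from Theorem~\ref{GD}~(b).
\end{proof}

\section{From crossed products back to semigroups}

Let $P$ be a countable left Ore semigroup for which $\cJ$ is independent. Every $G$-orbit in $\cI$ meets $\cJ$, so we can choose a set $\cX\subseteq\cJ$ of representatives for $G\backslash\cI$. For $X\in\cX$ and $g\in G_X$, the element $E_Xu_g=E_Xu_gE_X$ lies in the corner of Lemma~\ref{corner}~(b). Hence $\Phi_X$ can be viewed as a homomorphism
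\[
\Psi_X\colon C^*_r(G_X)\to C^*_r(P),\qquad u_{q^{-1}p}\mapsto E_XV_q^*V_pE_X.
\]
These are the maps of \cite[\S~7]{CEL1}. Let
\[
\Psi\colon\bigoplus_{X\in\cX}C^*_r(G_X)\to\cK\otimes C^*_r(P),\qquad(a_X)\mapsto\sum_Xe_X\otimes\Psi_X(a_X).
\]
The following result contains the theorem of the introduction.

\begin{theorem}\label{final}
If $G$ satisfies the Baum-Connes conjecture with coefficients in $c_0(\cI)$ and $D$, then
\[
\sum_{X\in\cX}K_*(\Psi_X)\colon\bigoplus_{X\in\cX}K_*(C^*_r(G_X))\to K_*(C^*_r(P))
\]
is an isomorphism. Suppose moreover that $G$ satisfies the strong conjecture with these coefficients, or that $c_0(\cI)\rtimes_rG$ and $D\rtimes_rG$ satisfy the UCT. Then $\Psi$ defines a KK-equivalence between $\bigoplus_{X\in\cX}C^*_r(G_X)$ and $C^*_r(P)$.
\end{theorem}

\begin{proof}
Since $P$ is countable, so are $G$, $\cJ$ and $\cI$. By Lemma~\ref{corner}~(a), conditions (I) and (II) hold with $\Omega=G$. By Lemma~\ref{corner}~(b), the inclusion $\iota\colon C^*_r(P)\to D\rtimes_rG$ is that of a full corner, and by construction $(\id_\cK\otimes\iota)\circ\Psi=\Phi^G$. So Theorem~\ref{general} gives the first assertion, and also the second under the strong conjecture.

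If the two crossed products satisfy the UCT, then so do the domain and codomain of $\Psi$, which are KK-equivalent to them by Lemmas~\ref{standard}~(a) and \ref{corner}~(b). The K-equivalence $\Psi$ is then a KK-equivalence.
\end{proof}

\begin{thebibliography}{ELPW}

\bibitem[Bla]{Bla} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[Br]{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[CEO]{CEO} J. Chabert, S. Echterhoff and H. Oyono-Oyono, \emph{Going-down functors, the K\"unneth formula, and the Baum-Connes conjecture}, Geom. Funct. Anal. \textbf{14} (2004), 491--528.

\bibitem[CL]{CL} G. Corti\~nas and X. Li, \emph{Discretisation in algebraic K-theory of independent ample groupoids and their Steinberg algebras}, arXiv:2610.38791.

\bibitem[CEL1]{CEL1} J. Cuntz, S. Echterhoff and X. Li, \emph{On the K-theory of the C*-algebra generated by the left regular representation of an Ore semigroup}, J. Eur. Math. Soc. \textbf{17} (2015), 645--687.

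\bibitem[CEL2]{CEL2} J. Cuntz, S. Echterhoff and X. Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. \textbf{64} (2013), 747--784.

\bibitem[Ech]{Ech} S. Echterhoff, \emph{Bivariant KK-theory and the Baum-Connes conjecture}, in: K-theory for group C*-algebras and semigroup C*-algebras, Oberwolfach Seminars 47, Birkh\"auser, 2017. Numbering as in arXiv:1703.10912.

\bibitem[ELPW]{ELPW} S. Echterhoff, W. L\"uck, N. C. Phillips and S. Walters, \emph{The structure of crossed products of irrational rotation algebras by finite subgroups of $SL_2(\mathbb Z)$}, J. Reine Angew. Math. \textbf{639} (2010), 173--221.

\bibitem[ENO]{ENO} S. Echterhoff, R. Nest and H. Oyono-Oyono, \emph{Fibrations with noncommutative fibers}, J. Noncommut. Geom. \textbf{3} (2009), 377--417.

\bibitem[HK]{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

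\bibitem[Li1]{Li1} X. Li, \emph{Nuclearity of semigroup C*-algebras and the connection to amenability}, Adv. Math. \textbf{244} (2013), 626--662.

\bibitem[Li2]{Li2} X. Li, \emph{K-theory for semigroup C*-algebras and partial crossed products}, Comm. Math. Phys. \textbf{390} (2022), 1--32.

\bibitem[LM]{LM} X. Li and A. Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761.

\bibitem[McA]{McA} D. B. McAlister, \emph{Characters of finite semigroups}, J. Algebra \textbf{22} (1972), 183--200.

\bibitem[MN]{MN} R. Meyer and R. Nest, \emph{The Baum-Connes conjecture via localisation of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem[Mil]{Mil} A. Miller, \emph{Isomorphisms in K-theory from isomorphisms in groupoid homology theories}, arXiv:2401.17240.

\bibitem[Ste]{Ste} B. Steinberg, \emph{Representation theory of finite monoids}, Universitext, Springer, 2016.

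\end{thebibliography}

\end{document}
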